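# The phase diagram and the jam front of the crowded transport model in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small-diffusion limit of the Burger–Pietschmann model for unidirectional flows has been known only in one space dimension. We determine it for the full model. On any Lipschitz domain, an explicit demand–supply rule along streamlines gives the limiting flux and density. For incompressible fields we prove the expected three-phase diagram. On its coexistence line the inviscid problem has an infinite-dimensional family of solutions, and we identify the one selected in a stream tube. The jam front solves a quasilinear double obstacle problem and is equidistant from entrance and exit in a degenerate Finsler metric. We also settle the interior-layer question left open for the area-averaged model.

## 1. Introduction

### 1.1 The model

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain with outer normal $\mathbf n$, and let $f(r)=r(1-r)$. We study
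$$\operatorname{div}J=0,\qquad J=f(\rho)u-\varepsilon A\nabla\rho,\qquad J\cdot\mathbf n=g(\rho):=b\rho-a(1-\rho)\ \text{ on }\partial\Omega. \tag{1}$$
Here $u$ is a bounded vector field, and $A$ is bounded, symmetric and uniformly elliptic. The rates $a,b\ge0$ are bounded Borel functions with $ab=0$ and $\int_{\partial\Omega}(a+b)>0$.

There is a unique weak solution $\rho_\varepsilon$ with values in $[0,1]$ (Lemma 5). Its throughput is $\mathcal J_\varepsilon=\int_{\partial\Omega}b\rho_\varepsilon$.

The model of Burger and Pietschmann [BP] has $A=I$, $a=\alpha1_\Gamma$ and $b=\beta1_\Sigma$, with entrance $\Gamma$, exit $\Sigma$ and $\alpha,\beta\in(0,1)$. The area-averaged model of Iuorio, Jankowiak, Szmolyan and Wolfram [I1] is the case
$$\Omega=(0,1),\qquad u=A=k(x)>0,\qquad a=\alpha k(0)1_{\{0\}},\qquad b=\beta k(1)1_{\{1\}}. \tag{2}$$

### 1.2 Previous results

- [BP] proves existence for $n\le3$. It predicts influx-limited, outflux-limited and maximal-current phases as $\varepsilon\to0$, and proves this for $n=1$, $u\equiv1$.
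- [I1] finds the phase diagram of (2) for monotone $k$, and [I2] does so for $k$ with a unique nondegenerate interior minimum. In [I1] two curves, $\gamma_{15}$ and $\gamma_{23}$, are left open because the position of a possible interior layer is undetermined there. Related one-dimensional asymptotics appear in [LOC].
- Bahadoran [B] proves a multidimensional phase diagram for particle systems and entropy solutions. His flux is independent of position, the domain is a slab or a perturbation of one, and coexistence is excluded.
- Selection of a standing Burgers shock is understood on an interval; see [BPo]. Garbey and Kaper [GK] study a flat periodic strip by asymptotics and numerics.

I know of no earlier determination of the limit of (1) in general geometry, and no selection theorem for a curved front.

### 1.3 The demand–supply rule

Put $\bar f(r)=f(\min(r,\frac12))$ and $r_\pm(q)=\frac12\pm\sqrt{\frac14-q}$.

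Let $U\subset\mathbb R^n$ be an open set to which $u|_{\Omega\cap U}$ extends as a $C^1$ field without zeros. Thus $U$ may omit corners, stagnation points and discontinuities of $u$.

For $x\in\Omega\cap U$, let $\gamma:(t_-,t_+)\to\Omega\cap U$ be the maximal integral curve of $u$ with $\gamma(0)=x$. We call it a *streamline*. Its Jacobian factor is
$$k(t)=\exp\int_0^t\operatorname{div}u(\gamma(t'))\,dt'.$$
An end of the streamline is *regular* if it is reached in finite time, at a point of $\partial\Omega\cap U$ where $\partial\Omega$ is differentiable and $u\cdot\mathbf n\ne0$. Define the *demand* and the *supply* by
$$D(x)=\min\Big\{\tfrac14\inf_{t\le0}k,\ k(t_-)\,\bar f\Big(\frac{a}{|u\cdot\mathbf n|}\Big)\Big\},\qquad S(x)=\min\Big\{\tfrac14\inf_{t\ge0}k,\ k(t_+)\,\bar f\Big(\frac{b}{|u\cdot\mathbf n|}\Big)\Big\}.$$
The second entries are evaluated at $\gamma(t_-)$ and $\gamma(t_+)$ respectively. Each is omitted if that end is not regular.

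Let $\Omega_*$ be the set of $x$ for which each half of the streamline either has a regular end or has $\inf k=0$.

**Theorem 1.** As $\varepsilon\to0$:

**(a)** $f(\rho_\varepsilon)\to\min(D,S)$ in $L^1(\Omega_*)$.

**(b)** In $L^1$, $\rho_\varepsilon\to r_-(D)$ on $\Omega_*\cap\{D<S\}$ and $\rho_\varepsilon\to r_+(S)$ on $\Omega_*\cap\{S<D\}$.

**(c)** The same limits hold for arbitrary $[0,1]$-valued weak solutions of $\partial_\tau\rho+\operatorname{div}J=0$ with the same boundary condition. The convergence is in the norm $T_\varepsilon^{-1}\int_0^{T_\varepsilon}\|\cdot\|_{L^1}d\tau$, for any $T_\varepsilon\to\infty$.

**(d)** $\Omega_*$ has full measure if $\mathcal H^{n-1}(\overline\Omega\setminus U)=0$ and $u\cdot\nabla V>0$ for some $V\in C^1(\Omega\cap U)$.

**(e)** If $\Omega_*$ has full measure and $a,b$ have disjoint supports, then $\mathcal J_\varepsilon\to\int_{\partial\Omega}q_*\,|u\cdot\mathbf n|$. Here $q_*(z)$ is the limit at $z$ of $\min(D,S)$ along the streamline with regular starting point $z$, and is zero if there is no such streamline.

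**Example: area averaging fails.** Take the closing corridor $0<x_1<1$, $|x_2|<1-x_1/2$ of [I1], with $u=e_1$. In the two triangles $|x_2|>\frac12$ the streamlines hit the wall, so $S=0<D$. The triangles therefore jam completely, $\rho_\varepsilon\to1$, however small $\alpha$ is.

The throughput tends to $\min(\bar f(\alpha),\bar f(\beta))$, whereas the averaged model gives $\min(2\bar f(\alpha),\bar f(\beta))$. The same discrepancy occurs for any fixed rescaling of the width.

The shortest-path field has the same two-dimensional limit, because $k\to0$ along the rays that focus at the exit corners. This is consistent with the excess density observed numerically in [I1, §5.1].

### 1.4 Incompressible fields and the jam front

In Theorems 2 and 3 we take $A=I$, $a=\alpha1_\Gamma$, $b=\beta1_\Sigma$ and, as in [BP],
$$\operatorname{div}u=0,\qquad u\cdot\mathbf n=-1\text{ on }\Gamma,\quad u\cdot\mathbf n=1\text{ on }\Sigma,\quad u\cdot\mathbf n=0\text{ elsewhere}. \tag{3}$$

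**Theorem 2.** Suppose there is a Lipschitz function $s:\overline\Omega\to[0,1]$ with $s^{-1}(0)=\Gamma$, $s^{-1}(1)=\Sigma$ and $u\cdot\nabla s\ge c>0$ near $\Gamma\cup\Sigma$. Then, in $L^1(\Omega)$,
$$\rho_\varepsilon\to\begin{cases}\alpha&\text{if }\alpha<\min(\beta,\frac12),\\ 1-\beta&\text{if }\beta<\min(\alpha,\frac12),\\ \frac12&\text{if }\alpha,\beta\ge\frac12.\end{cases}$$

Obstacles and vortices are allowed. Under the hypotheses of [BP] ($C^2$ boundary and Lipschitz $u$), $\Gamma$ and $\Sigma$ are unions of boundary components, and $s$ can be built from distance functions. So Theorem 2 proves their predicted diagram.

The remaining case is the coexistence line $\alpha=\beta<\frac12$. There the inviscid problem allows a shock at an arbitrary position on each streamline.

Assume that $\Omega$ is a *stream tube*. This means that $n\ge2$, that $Y\subset\mathbb R^{n-1}$ is a bounded smooth domain, and that there is a smooth diffeomorphism $X:[0,1]\times\overline Y\to\overline\Omega$, with coordinates $(s,y)$, such that

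- $\Gamma=\{s=0\}$ and $\Sigma=\{s=1\}$;
- $u$ is a smooth positive multiple of $\partial_sX$.

Let $G=|\det X'|\,(X'^{\,T}X')^{-1}$, with blocks $G_{ss},G_{ys},G_{yy}$. Put $\mathcal K=H^1(Y;[0,1])$. For $h\in\mathcal K$ define
$$P[h]=G_{yy}(h,y)\nabla h-G_{ys}(h,y),\qquad \mathcal F_h=\{s=h(y)\}.$$
Finally, define the directed distance
$$d(x,x')=\inf\int\tfrac12\big(|u|\,|\dot\xi|+u\cdot\dot\xi\big)\,dt,$$
where the infimum is over Lipschitz paths $\xi$ in $\overline\Omega$ from $x$ to $x'$. Distances between sets are infima.

**Theorem 3.** Every solution $h\in\mathcal K$ of
$$\int_YP[h]\cdot\nabla(\ell-h)\,dy\ge0\qquad\text{for all }\ell\in\mathcal K \tag{F}$$
is continuous on $\overline Y$. Exactly one solution satisfies
$$d(\Gamma,\mathcal F_h)=d(\mathcal F_h,\Sigma). \tag{E}$$
Let $h$ be this solution and let $\alpha=\beta<\frac12$. Then $\rho_\varepsilon\to\alpha$ uniformly on compact subsets of $\{s<h\}\subset\overline\Omega$, and $\rho_\varepsilon\to1-\alpha$ uniformly on compact subsets of $\{s>h\}$. Moreover,
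$$\varepsilon\log\big(f(\alpha)|\Gamma|-\mathcal J_\varepsilon\big)\longrightarrow-(1-2\alpha)\,d(\Gamma,\mathcal F_h).$$

The front does not depend on $\alpha$. Away from $\Gamma\cup\Sigma$, condition (F) is the surface equation
$$\operatorname{div}_{\mathcal F}\big(u_{\rm tan}/u_{\rm normal}\big)=0.$$
In the plane, a front that touches neither $\Gamma$ nor $\Sigma$ has $P[h]=0$, so it is orthogonal to the streamlines.

If $u=\nabla V$ and $\max_\Gamma V<\min_\Sigma V$, the front is the level set $V=\frac12(\max_\Gamma V+\min_\Sigma V)$. Indeed, level sets have $P[h]=0$, and $d(x,x')\ge V(x')-V(x)$ with equality along forward streamlines.

### 1.5 Ties in the area-averaged model

Consider (2) with $k\in C^1[0,1]$. Put
$$q_*=\min\{k(0)\bar f(\alpha),\ k(1)\bar f(\beta),\ \tfrac14\min k\},\qquad \rho_\pm=r_\pm(q_*/k).$$
Call $0$ *critical* if $k(0)\bar f(\alpha)=q_*$, call $1$ critical if $k(1)\bar f(\beta)=q_*$, and call $z\in(0,1)$ critical if $k(z)=4q_*$.

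Assume that $k$ is $C^2$ with $k''>0$ near each interior critical point, and that $k'\ne0$ at any endpoint where $k=4q_*$. There are then finitely many critical points. On them define
$$\mu(0)=\frac{\alpha^2k'(0)}{1-2\alpha},\qquad \mu(1)=-\frac{\beta^2k'(1)}{1-2\beta},\qquad \mu(z)=\sqrt{k(z)k''(z)/8},$$
except that $\mu(0)=+\infty$ if $\alpha\ge\frac12$ and $\mu(1)=+\infty$ if $\beta\ge\frac12$.

**Theorem 4.** If $\mu$ has a unique minimiser $z_*$, then in $L^1$ we have $\rho_\varepsilon\to\rho_+$ on $(0,z_*)$ and $\rho_\varepsilon\to\rho_-$ on $(z_*,1)$.

For $k'<0$, on both curves $\gamma_{15}$ and $\gamma_{23}$ of [I1], the critical points are $0$ and $1$, and $\mu(0)<0<\mu(1)$. Thus **no interior layer survives on either curve**: the limit is $\rho_-$ throughout.

**Scope.** For general compressible fields with $n\ge2$, we do not determine the density outside $\Omega_*$ or on $\{D=S<\frac14\}$. Theorem 3 needs the stream-tube hypothesis, and Theorem 4 excludes ties in $\mu$.

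## 2. Preliminaries

The weak form of (1) is
$$\int_\Omega(\varepsilon A\nabla\rho-f(\rho)u)\cdot\nabla\varphi+\int_{\partial\Omega}g(\rho)\varphi=0\qquad(\varphi\in H^1(\Omega)). \tag{4}$$
Subsolutions satisfy $\le$, and supersolutions $\ge$, for all $\varphi\ge0$.

"By symmetry" refers to the invariance $(\rho,u,a,b)\mapsto(1-\rho,-u,b,a)$. It exchanges entrance with exit and $D$ with $S$, and it reverses the arguments of $d$.

**Lemma 5.** Extend $f$ by zero outside $[0,1]$. Every subsolution lies below every supersolution. There is a unique solution, and it takes values in $[0,1]$.

*Proof.* Let $w$ be the positive part of a subsolution minus a supersolution. Testing with $w/(w+\eta)$ gives
$$c\varepsilon\eta\int\frac{|\nabla w|^2}{(w+\eta)^2}+\int_{\partial\Omega}(a+b)\frac{w^2}{w+\eta}\le C\eta\int\frac{|\nabla w|}{w+\eta}.$$
Hence $\nabla\log(1+w/\eta)$ stays bounded in $L^2$ as $\eta\to0$, and $w=0$ on $\{a+b>0\}$. By Poincaré's inequality, $\log(1+w/\eta)$ stays bounded in $L^2$. So $w=0$.

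For existence, freeze the argument of $f$, solve the coercive linear Robin problem, and apply Schauder's fixed point theorem in $L^2$. The constants $0$ and $1$ are a subsolution and a supersolution. ∎

Under (3), for a constant $r$ the left side of (4) equals
$$\int_\Gamma(1-r)(r-\alpha)\varphi+\int_\Sigma r(r-1+\beta)\varphi.$$
So in that case
$$\min(\alpha,1-\beta)\le\rho_\varepsilon\le\max(\alpha,1-\beta). \tag{5}$$

We use the following classical facts. The equations are linear, uniformly elliptic and in divergence form, with bounded coefficients and data.

- Bounded solutions obey a local Hölder estimate depending only on these bounds [GT, Thm 8.24].
- A nonnegative supersolution of a homogeneous equation is either zero or locally bounded away from zero [GT, Thm 8.18].
- Bounded functions satisfying De Giorgi's level-set inequalities are Hölder continuous [LU, Ch. 2].
- On a smooth domain, solutions of conormal problems with Hölder coefficients and data are $C^1$ up to the boundary [L].

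For conormal problems, the first three facts hold up to a Lipschitz boundary, by flattening and even reflection.

## 3. Proof of Theorem 1

As in [B], we use measure-valued entropy inequalities. We restrict them to individual streamlines and compare with stationary profiles, in the spirit of the adapted entropies of Audusse and Perthame.

We prove (c), which contains (a) and (b). Integrals involving $\rho=\rho_\varepsilon$ are averaged over $(0,T_\varepsilon)$. In each test below, the time-derivative term is the derivative of a bounded quantity, so it contributes $O(1/T_\varepsilon)$.

Along a subsequence there are probability measures $\nu_x$ on $[0,1]$ such that
$$\int\Psi(x,\rho)\,dx\to\iint\Psi(x,r)\,d\nu_x(r)\,dx$$
for all bounded Carathéodory functions $\Psi$. It suffices to show that, for a.e. $x\in\Omega_*$,
$$\int f\,d\nu_x\le\min(D,S),\qquad \operatorname{supp}\nu_x\subset[r_-(D),r_+(S)]. \tag{6}$$
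Indeed, $f\ge\min(D,S)$ on this interval. If $D<S$, equality holds only at the left endpoint, and if $S<D$, only at the right endpoint.

**Step 1: entropy inequalities.** Testing with $\rho$ bounds $\varepsilon\nabla\rho$ in $L^2$. Next test with $\rho\varphi^2$, where $\varphi\in C_c^1(U)$, and integrate the term $\varphi^2f(\rho)u\cdot\nabla\rho$ by parts. This gives $\varepsilon\int\varphi^2|\nabla\rho|^2\le C_\varphi$. Therefore
$$\varepsilon\nabla\rho\to0\quad\text{in }L^1(\Omega\cap U). \tag{7}$$

Let $0\le\varphi\in C_c^1(U)$, and let $w$ be $C^1$ near $\operatorname{supp}\varphi$ with values in $[0,1]$. Put
$$Q_w^+=\int_{r>w}(f(r)-f(w))\,d\nu_x,\qquad Q_w^-=\int_{r<w}(f(w)-f(r))\,d\nu_x,$$
and $B_w=f(w)u\cdot\mathbf n-g(w)$. We claim that
$$-\int_\Omega Q_w^\pm\,u\cdot\nabla\varphi\le\int_\Omega[\mp\operatorname{div}(f(w)u)]_+\varphi+\int_{\partial\Omega}[\pm B_w]_+\varphi. \tag{8}$$

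Let $H$ increase smoothly from $0$ to $1$ on $[0,\eta]$, and be constant on either side. Put $z=\rho-w$ and test with $H(z)\varphi$.

- The diffusion term has nonnegative lower limit. This follows from (7) and $A\nabla\rho\cdot\nabla z\ge-\frac14A\nabla w\cdot\nabla w$.
- On the boundary, $g(\rho)H(z)\ge g(w)H(z)$.
- Write $f(\rho)=f(w)+(f(\rho)-f(w))$ and integrate the $f(w)$ term by parts. Together with the boundary term, it is controlled by the right side of (8).
- Let $\Psi(z,w)=\int_0^z(f(w+\xi)-f(w))H'(\xi)\,d\xi$. The remaining term containing $H'$ is $\int\varphi\,u\cdot\big(\nabla[\Psi(z,w)]-\Psi_w\nabla w\big)$. Since $|\Psi|+|\Psi_w|\le3\eta$, integration by parts shows that it is $O(\eta)$, uniformly in $\varepsilon$.

Letting $\varepsilon\to0$ and then $\eta\to0$ proves (8) with the upper sign. The lower sign follows by symmetry.

**Step 2: restriction to streamlines.** Cover $U$ by countably many relatively compact flow boxes, with $C^1$ coordinates $(t,y)$ in which $u=\partial_t$. In each box $dx=k\,dt\,dy$, with $\partial_tk=k\operatorname{div}u$.

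The projection of $\partial\Omega$ onto the $y$ variable has Jacobian $|u\cdot\mathbf n|/k$. By the area formula, a.e. line $y=\text{const}$ meets $\partial\Omega$ in finitely many points and crosses it transversally at each. The part of $\partial\Omega$ where $u\cdot\mathbf n$ vanishes or is undefined projects to a null set.

Take $w=w(t)$ and $\varphi=\psi(t)\zeta(y)$ in (8). This gives an inequality between measures in $y$. Its absolutely continuous part says that, for a.e. $y$,
$$-\int kQ_w^\pm\psi'\,dt\le\int[\mp(kf(w))']_+\psi\,dt+\sum\frac{k\,[\pm B_w]_+}{|u\cdot\mathbf n|}\,\psi.$$
The integrals are over the times spent in $\Omega$, and the sum is over the crossings. Apply this first to a countable $C^1$-dense family of pairs $(w,\psi)$. By continuity it then holds for all pairs, outside a single null set of $y$.

Consequently the following holds on a.e. streamline. On any interval where $w$ is $C^1$ and $kf(w)$ is constant,
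$$kQ_w^+\ \text{ and }\ kQ_w^-\ \text{ are nonincreasing}. \tag{9}$$
If the interval begins at a regular end $t_-$, then also
$$Q_w^\pm(t_-+0)\le\big[\pm\big((1-w)(\tilde a-w)-\tilde bw\big)\big]_+\quad\text{at }t_-, \tag{10}$$
where $\tilde a=a/|u\cdot\mathbf n|$ and $\tilde b=b/|u\cdot\mathbf n|$.

**Step 3: proof of (6).** Fix such a streamline. Taking $w=0$ and $w=1$ in (9) shows that $q=k\int f\,d\nu$ is constant. Clearly $q\le\frac14\inf k$.

Suppose $t_-$ is regular and $\tilde a<\frac12$. Near $t_-$ take $w=r_-(p/k)$ with $p=k(t_-)f(\tilde a)$. Then $Q_w^+\le0$ by (9) and (10), while $Q_w^-\ge0$ because $w\le\frac12$. Hence
$$q-p=k(Q_w^+-Q_w^-)\le0.$$
Together with the symmetric statement at $t_+$, this proves the first part of (6).

Now suppose $D>0$ on a streamline in $\Omega_*$. Then $t_-$ is regular, $\tilde a>0$ and $\tilde b=0$. Take a rational $p$ with $0<p<k(t_-)\bar f(\tilde a)$. Use $w=r_-(p/k)$ on the initial interval where $k>4p$.

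Since $w(t_-)<\tilde a$, (9) and (10) give $Q_w^-\le0$. As $f$ is strictly increasing on $[0,w]$, this forces $\nu([0,w))=0$. Letting $p\uparrow k(t)D(\gamma(t))$ gives $\operatorname{supp}\nu\subset[r_-(D),1]$.

This inclusion is trivial if $D=0$. By symmetry, (6) follows.

**Step 4: proof of (d).** Countably many small discs $B$, each in a level set of $V$, meet all streamlines. A streamline meets each disc at most once, so $\int_B\int k\,dt\,dy\le|\Omega|$. Thus $\inf k=0$ on a.e. half-streamline of infinite duration.

A half-streamline of finite duration converges to a point of $\partial\Omega\cap U$ or of $\overline\Omega\setminus U$. In the first case its end is regular, apart from a null set of streamlines, by Step 2.

For the second case, cover $\overline\Omega\setminus U$ by balls of radii $r_i$ with $\sum r_i^{n-1}$ arbitrarily small. A half-streamline from $B$ that enters the $i$th ball spends time at least $r_i/\|u\|_\infty$ in the doubled ball. Comparing volumes, those on which $k\ge m>0$ occupy a subset of $B$ of measure at most $Cm^{-1}\sum r_i^{n-1}$. So they form a null set for every $m$.

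**Step 5: proof of (e).** Choose a smooth $\varphi$ equal to $0$ on $\operatorname{supp}a$ and to $1$ on $\operatorname{supp}b$. By (4), (7) and (a),
$$\mathcal J_\varepsilon\to\int_\Omega\min(D,S)\,u\cdot\nabla\varphi.$$
Every streamline in $\Omega_*$ with $\min(D,S)>0$ runs from $\{a>0\}$ to $\{b>0\}$, and $k\min(D,S)$ is constant along it. Integrating first along streamlines gives (e). ∎

## 4. Proof of Theorem 2

We treat two cases together.

- *Case 1:* $\alpha<\min(\beta,\frac12)$. Put $r_0=\alpha$ and $T(r)=\arctan(M(r-\alpha))$, with $M$ large.
- *Case 2:* $\alpha\ge\frac12$. Put $r_0=\frac12$ and $T(r)=\min(r-\frac12,0)$.

Let $Q(r)=\int_{r_0}^rTf'$. On the range (5) we have $Q\ge0$, with equality only where $T=0$. This is clear from the sign of $Tf'$, except in Case 1 with $\beta<\frac12$. There $Q$ decreases on $[\frac12,1-\beta]$, and
$$Q(1-\beta)\to\tfrac\pi2\big(f(\beta)-f(\alpha)\big)>0\qquad\text{as }M\to\infty.$$

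Let $\zeta=\min(1,(1-s)/s_0)$, with $s_0$ so small that $u\cdot\nabla\zeta\le-c$ on $\{\zeta<1\}$. Test (4) with $T(\rho)\zeta^2$, and use the identity
$$f\,u\cdot\nabla(T\zeta^2)=u\cdot\nabla\big((fT-Q)\zeta^2\big)+Q\,u\cdot\nabla\zeta^2.$$
By (3), the total boundary term is $\int_\Gamma B(\rho)\zeta^2$, where $B=fT-Q-\alpha(1-r)T$. We have $B(r_0)=0$ and
$$B'=(1-r)(r-\alpha)T'+\alpha T.$$
Hence $(r-r_0)B'\ge0$, and so $B\ge0$.

In both cases $T'|\nabla\rho|^2\ge c|\nabla T(\rho)|^2$ and $|T||\nabla\rho|\le C|T||\nabla T(\rho)|$. Young's inequality then gives
$$\varepsilon\int_\Omega\zeta^2|\nabla T(\rho)|^2+\int_{\{\zeta<1\}}\zeta\,Q(\rho)\le C\varepsilon\int_{\{\zeta<1\}}T(\rho)^2.$$
The second term shows that $T(\rho_\varepsilon)\to0$ in measure on $\{\zeta<1\}$. The first then shows that $\zeta\nabla T(\rho_\varepsilon)\to0$ in $L^2(\Omega)$. Since $\Omega$ is connected, $T(\rho_\varepsilon)\to0$ in $L^1(\Omega)$.

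Thus $\rho_\varepsilon\to\alpha$ in Case 1, and $(\frac12-\rho_\varepsilon)_+\to0$ in Case 2. The symmetric statements complete the proof. ∎

## 5. Proof of Theorem 3

The front is selected at two scales. Terms of order $\varepsilon$ fix its shape, and exponentially small terms fix its position.

### 5.1 The limit problem

**Lemma 6.** Solutions of (F) are Hölder continuous on $\overline Y$. Two distinct solutions are strictly ordered on $\overline Y$.

*Proof.* Let $t\ge0$, and let $\eta$ be a cutoff with values in $[0,1]$, not required to vanish on $\partial Y$. Taking $\ell=h-\eta^2(h-t)_+$ gives
$$\int\eta^2|\nabla(h-t)_+|^2\le C\int(h-t)_+^2|\nabla\eta|^2+C\int_{\{h>t\}}\eta^2.$$
The case $t<0$ follows from the case $t=0$. The corresponding inequalities for $(t-h)_+$ are proved in the same way. These are De Giorgi's inequalities, so $h$ is Hölder continuous.

Let $h_1,h_2$ be solutions with $w=(h_2-h_1)_+\not\equiv0$. For $0\le\zeta\in C^1(\overline Y)$ and a constant $\eta>0$, put $v=\zeta w/(w+\eta)$. Both $h_1+tv$ and $h_2-tv$ lie in $\mathcal K$ for small $t>0$. Hence
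$$\int P[h_2]\cdot\nabla v\le0\le\int P[h_1]\cdot\nabla v. \tag{11}$$
We also have
$$P[h_2]-P[h_1]=G_{yy}(h_2,y)\nabla(h_2-h_1)+R\,(h_2-h_1),\qquad |R|\le C(1+|\nabla h_1|).$$
With $\zeta=1$, (11) therefore gives $\|\nabla\log(w+\eta)\|_2\le C\|R\|_2$. By Poincaré's inequality, $w>0$ a.e. and $\log w\in H^1$. Consequently $w/(w+\eta)\to1$ in $H^1$ as $\eta\to0$.

So (11) holds with $v=\zeta$. Adding constants removes the sign restriction on $\zeta$, and both inequalities become equalities. Thus $h_1$ and $h_2$ solve the conormal problem $\operatorname{div}P[h]=0$, and they belong to $C^1(\overline Y)$.

Now $R$ is bounded, and $w\ge0$ solves a homogeneous linear conormal problem. Hence $\min_{\overline Y}w>0$. ∎

The integrand defining $d$ is the support function of the ball $\{p:|p|^2\le u\cdot p\}$. Hence, for Lipschitz $\Phi$,
$$|\nabla\Phi|^2\le u\cdot\nabla\Phi\ \text{ a.e.}\iff\Phi(x')-\Phi(x)\le d(x,x')\ \text{ for all }x,x'. \tag{12}$$
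For the forward implication, push a path slightly into $\Omega$, mollify $\Phi$, and integrate along the path. For the converse, differentiate along short segments. In particular, by the triangle inequality, $\Phi=d(\Gamma,\cdot)$ satisfies both conditions.

**Lemma 7.** At most one solution of (F) satisfies (E).

*Proof.* Let $h_1<h_2$ be solutions, and choose a smooth $\ell$ strictly between them. For small $t>0$, the function $t(s-\ell(y))$ satisfies the left side of (12). Hence $d(\mathcal F_{h_1},\mathcal F_{h_2})>0$.

Every path from $\Gamma$ to $\mathcal F_{h_2}$ meets $\mathcal F_{h_1}$, so $d(\Gamma,\mathcal F_{h_2})>d(\Gamma,\mathcal F_{h_1})$. Likewise $d(\mathcal F_{h_2},\Sigma)<d(\mathcal F_{h_1},\Sigma)$. So (E) cannot hold for both. ∎

### 5.2 Compactness

Put $\sigma=1-2\alpha$, $\delta=\varepsilon/\sigma$ and $\kappa=\alpha/\sigma$, and write $\rho_\varepsilon=\alpha+\sigma\theta$. By (5), $0\le\theta\le1$. In the rest of Section 5, $f$ without an argument means $f(\theta)$.

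With $K=fu-\delta\nabla\theta$, equation (4) becomes
$$\int_\Omega K\cdot\nabla\varphi=\kappa\int_\Gamma\theta\varphi-\kappa\int_\Sigma(1-\theta)\varphi. \tag{13}$$

The right side equals $-\kappa\int_\Omega u\cdot\nabla(m\varphi)$, where $m=(1-s)\theta+s(1-\theta)$. So (13) can be read as a linear conormal problem whose coefficients and data are bounded after rescaling lengths by $\delta$. Hence, for some $\lambda_0>0$ independent of $\delta$,
$$|\theta(x)-\theta(x')|\le C(|x-x'|/\delta)^{\lambda_0}. \tag{14}$$
Dropping the $\Sigma$ term shows that $\theta\not\equiv0$ is a supersolution of a homogeneous problem of this type. Therefore $\min_{\overline\Omega}\theta>0$, and by symmetry $\max_{\overline\Omega}\theta<1$. This justifies the test functions used below.

Take $\varphi=1$ and $\varphi=s$ in (13). We have $u\cdot\nabla s\ge c$, and $|\int\nabla\theta\cdot\nabla s|\le C$ by integration by parts. Thus
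$$\int_\Gamma\theta=\int_\Sigma(1-\theta)\le C\delta,\qquad \int_\Omega f\le C\delta. \tag{15}$$

Define
$$L=\log\frac{\theta}{1-\theta},\qquad \mathcal E=\frac{\delta|\nabla\theta|^2}{f}.$$
For a constant $M$ put $\Lambda=L+M$. Testing with $\Lambda\chi$, where $0\le\chi\in C^1(\overline\Omega)$, gives
$$\int\mathcal E\chi=\int\chi\,u\cdot\nabla\theta+\int\Lambda K\cdot\nabla\chi-\kappa\int_\Gamma\theta\Lambda\chi+\kappa\int_\Sigma(1-\theta)\Lambda\chi. \tag{16}$$

First take $M=0$. Since $-\theta L\le\sqrt\theta$ and $(1-\theta)L\le\sqrt{1-\theta}$, the boundary terms are at most $C_\chi\sqrt\delta$. The choice $\chi=1$ gives
$$\int\mathcal E\le C,\qquad \int|\nabla\theta|=\int\sqrt{\mathcal Ef/\delta}\le C. \tag{17}$$
Since $\sqrt f\,|L|$ is bounded, $\int|LK|\le C\int(\sqrt f+\sqrt{\delta\mathcal E})\le C\sqrt\delta$. Therefore
$$0\le\int\mathcal E\chi\le\int\chi\,u\cdot\nabla\theta+C_\chi\sqrt\delta. \tag{18}$$

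By (17), a subsequence of $\theta$ converges in $L^1$. The limit takes values in $\{0,1\}$ by (15), and is nondecreasing in $s$ by (18). So it equals $1_{\{s>h(y)\}}$ for a measurable $h:Y\to[0,1]$. We work along this subsequence.

### 5.3 The limit satisfies (F)

Write $\partial=(\partial_s,\nabla_y)$. In coordinates,
$$u\cdot\nabla\varphi\,dx=j(y)\,\partial_s\varphi\,ds\,dy,\qquad \nabla\theta\cdot\nabla\varphi\,dx=G\partial\theta\cdot\partial\varphi\,ds\,dy,$$
where $j>0$ is smooth.

For $\chi\in C^1$, integration by parts in $s$ and (15) give
$$\int\chi\,\partial_s\theta\,ds\,dy\to\int_Y\chi(h,y)\,dy.$$
By (17) this extends to continuous $\chi$. With (17) and (18), we obtain for all continuous $\chi\ge0$
$$\limsup\int\mathcal E\chi\,dx\le\int_Yj\,\chi(h,y)\,dy. \tag{19}$$

Pass to a further subsequence along which the measures $\nabla_y\theta\,ds\,dy$ converge weakly-$*$ on $[0,1]\times\overline Y$. For a continuous field $\xi$, Cauchy–Schwarz, (15) and (19) give
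$$\Big|\lim\int\xi\cdot\nabla_y\theta\,ds\,dy\Big|\le C\|\xi(h(\cdot),\cdot)\|_{L^2(Y)}.$$
So this limit equals $-\int_Y\xi(h,y)\cdot p\,dy$ for some $p\in L^2(Y)$. Taking $\xi=\xi(y)\in C_c^1(Y)$ identifies $p=\nabla h$. Thus $h\in\mathcal K$. With $N=(1,-\nabla h)$, we have for every continuous $\mathbb R^n$-valued $\xi$
$$\int\xi\cdot\partial\theta\,ds\,dy\to\int_Y\xi(h,y)\cdot N\,dy. \tag{20}$$

Next integrate the pointwise inequality, of Modica–Mortola type,
$$2G\partial\theta\cdot\xi\le\frac{jf}{\delta}+\frac{\delta\,G\partial\theta\cdot\partial\theta}{f}\;\frac{G\xi\cdot\xi}{j}.$$
By (19) and (20), with $G$ evaluated at $(h(y),y)$ on the right,
$$\liminf\frac1\delta\int jf\,ds\,dy\ge\int_Y(2GN\cdot\xi-G\xi\cdot\xi)\,dy.$$
Let $\xi=\xi(y)$ tend to $N$ in $L^2$. The right side tends to $\int_YGN\cdot N$.

Finally take $\varphi=s-\ell(y)$ in (13), with $\ell\in C^1(\overline Y;[0,1])$. Since $\varphi\le0$ on $\Gamma$ and $\varphi\ge0$ on $\Sigma$, the right side of (13) is nonpositive. Hence
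$$\frac1\delta\int jf\,ds\,dy\le\int G\partial\theta\cdot(1,-\nabla\ell)\,ds\,dy.$$
In the limit,
$$\int_YGN\cdot N\le\int_YGN\cdot(1,-\nabla\ell).$$
The $y$-component of $GN$ is $-P[h]$, so this is (F) for $C^1$ functions $\ell$. The general case follows by density. By Lemma 6, $h$ is continuous.

### 5.4 Uniform convergence away from the front

We must exclude thin fingers of the wrong phase, which would change the exponential asymptotics. We use a De Giorgi iteration, similar in spirit to the Caffarelli–Córdoba density estimates.

Fix $(s_0,y_0)\in[0,1]\times\overline Y$ with $s_0<h(y_0)$. Define
$$\Omega_r=\Omega\cap\{s<s_0+r,\ |y-y_0|<r\},\qquad v(r)=\int_{\Omega_r}\theta.$$
Choose $R$ with $\overline{\Omega_{2R}}\subset\{s<h\}$. Then $v(2R)\to0$.

Suppose that $\sup_{\Omega_{R/2}}\theta\ge c>0$ along a subsequence. By (14),
$$v(R)\ge c'\delta^n. \tag{21}$$

Let $R\le r<r+3t\le2R$, and write $v=v(r+3t)$. For $i=1,2,3$, choose cutoffs $\eta_i$ equal to $1$ on $\Omega_{r+(i-1)t}$ and to $0$ outside $\Omega_{r+it}$, with $|\nabla\eta_i|\le C/t$ and $u\cdot\nabla\eta_i\le0$. They vanish on $\Sigma$.

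Apply (16) with $\chi=\eta_3^2$ and $M=\delta^{-1/2}$. We estimate the terms on the right.

- Integration by parts gives $\int\chi\,u\cdot\nabla\theta\le Cv/t$.
- We have $\theta\Lambda\ge\theta(\log\theta+M)\ge-e^{-M}$, and hence $f\Lambda\ge-e^{-M}$. So the $\Gamma$ term and $\int\Lambda f\,u\cdot\nabla\chi$ are each at most $Ce^{-M}/t$.
- We have $\delta|\Lambda||\nabla\theta||\nabla\chi|\le\frac12\mathcal E\eta_3^2+2\delta\Lambda^2f|\nabla\eta_3|^2$.
- Where $|L|\le M$, we have $\delta\Lambda^2f\le4\theta$. Elsewhere $\delta\Lambda^2f\le Ce^{-M/2}$, because $f\le e^{-|L|}$.

By (21), $e^{-M/2}\le C\delta^n\le Cv$. We conclude that
$$\int\mathcal E\eta_3^2\le Ct^{-2}v.$$

Next, (13) with $\varphi=e^{-s}\eta_2^2$ gives
$$\int f\eta_2^2\le\frac{C\delta}{t}\int\eta_2|\nabla\theta|\le\frac Ct\Big(\delta\int\mathcal E\eta_3^2\Big)^{1/2}\Big(\int f\eta_2^2\Big)^{1/2}.$$
It follows that
$$\int f\eta_2^2\le C\delta t^{-4}v,\qquad \int\eta_2|\nabla\theta|\le Ct^{-3}v.$$

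Now $\theta=\theta^2+f\le\theta^{n/(n-1)}+f$. Apply the Sobolev inequality to $\eta_1\theta$, and use $\delta\le Cv^{1/n}$ from (21). This gives
$$v(r)\le C(t^{-3}v)^{n/(n-1)}+C\delta t^{-4}v\le Ct^{-6}v(r+3t)^{1+1/n}.$$

Hence $v_i=v(R+2^{-i}R)$ satisfies $v_{i+1}\le C\,64^iv_i^{1+1/n}$, with $C$ independent of $\delta$. Once $v_0=v(2R)$ is small enough, this forces $v_i\to0$, which contradicts (21).

So $\theta\to0$ uniformly on compact subsets of $\{s<h\}$. By symmetry, $\theta\to1$ uniformly on compact subsets of $\{s>h\}$.

### 5.5 The limit satisfies (E)

Write $\mathcal F=\mathcal F_h$. We prove that
$$\delta\log\int_\Gamma\theta\longrightarrow-d(\Gamma,\mathcal F). \tag{22}$$
The distance $d$ is a Freidlin–Wentzell quasipotential, and the upper bound below is an Agmon-type estimate.

**Lower bound.** Put $\phi=\delta\log\theta$, so that $K=\theta\big((1-\theta)u-\nabla\phi\big)$. Test (13) with $\delta\chi/\theta$, where $0\le\chi\in C^1(\overline\Omega)$:
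$$\int\big((1-\theta)u-\nabla\phi\big)\cdot(\delta\nabla\chi-\chi\nabla\phi)\le\kappa\delta\int_\Gamma\chi.$$
Since $\theta\nabla\phi=\delta\nabla\theta=O(\delta)$ in $L^1$, this gives
$$\int\chi|\nabla\phi|^2\le\int\chi\,u\cdot\nabla\phi+C_\chi\delta\,(1+\|\nabla\phi\|_1). \tag{23}$$
The choice $\chi=1$ bounds $\nabla\phi$ in $L^2$. By (15), $\phi\to0$ in measure on $\Sigma$. So $\phi$ is bounded in $H^1$.

Let $\phi_0$ be any weak subsequential limit. By (23), $|\nabla\phi_0|^2\le u\cdot\nabla\phi_0$ a.e., so $\phi_0$ is Lipschitz. It vanishes on $\Sigma$ and on $\{s>h\}$, and hence on $\mathcal F$. By (12), $\phi_0\ge-d(\cdot,\mathcal F)$.

The traces of $\phi$ converge in $L^2(\Gamma)$. Apply Jensen's inequality to $\theta=e^{\phi/\delta}$ on a small patch of $\Gamma$ around a minimiser of $d(\cdot,\mathcal F)$, and then shrink the patch. This gives the lower bound in (22).

**Upper bound.** We may assume $d(\Gamma,\mathcal F)>0$. Fix $0<t<d(\Gamma,\mathcal F)$ and $0<\lambda<1$, and put $\Phi=d(\Gamma,\cdot)$.

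Every path from $\Gamma$ to $\{s\ge h\}$ meets $\mathcal F$. So $\{\Phi\le t\}$ is a compact subset of $\{s<h\}$. By §5.4, $1-\frac43\theta\ge\lambda$ on this set for small $\delta$.

Define
$$W=e^{-2\lambda\min(\Phi,t)/\delta},\qquad W_0=e^{-2\lambda t/\delta}.$$
Then $W=1$ on $\Gamma$ and $W=W_0$ on $\Sigma$. By (12),
$$-u\cdot\nabla W\ge\frac{\delta}{2\lambda}\frac{|\nabla W|^2}{W}.$$

Test (13) with $\theta(W-W_0)$. Write $f\nabla\theta=\nabla(\theta^2/2-\theta^3/3)$, integrate that term by parts, and discard the resulting nonnegative integral over $\Gamma$. We obtain
$$\kappa(1-W_0)\int_\Gamma\theta^2+\int\Big[\delta W|\nabla\theta|^2+\delta\theta\nabla\theta\cdot\nabla W-\tfrac12\theta^2\big(1-\tfrac43\theta\big)u\cdot\nabla W\Big]\le W_0\,\delta\int|\nabla\theta|^2.$$
The first two terms in the bracket sum to at least $-\delta\theta^2|\nabla W|^2/(4W)$. The third is at least $\delta\theta^2|\nabla W|^2/(4W)$. So the bracket is nonnegative.

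By (17), the right side is at most $CW_0$. Thus $\int_\Gamma\theta\le Ce^{-\lambda t/\delta}$. Letting $\lambda\uparrow1$ and $t\uparrow d(\Gamma,\mathcal F)$ proves (22).

**Conclusion.** By symmetry,
$$\delta\log\int_\Sigma(1-\theta)\to-d(\mathcal F,\Sigma).$$
The two boundary integrals are equal by (15), so (E) holds. This proves that a solution of (F) and (E) exists.

By Lemma 7, $h$ does not depend on the subsequence, so the whole family converges. The throughput asymptotics follow from (22) and the identity
$$\mathcal J_\varepsilon=f(\alpha)|\Gamma|-\alpha\sigma\int_\Gamma\theta.\qquad∎$$

## 6. Proof of Theorem 4

For (2) we have $\min(D,S)=q_*/k$. If there is only one critical point, Theorem 1(b) gives the result.

Otherwise, fix a real number $m$ with $\mu(z_*)<m<\mu(z)$ for all other critical points $z$. Put $J_m=q_*+\varepsilon m$. The solution satisfies
$$\varepsilon\rho'=f(\rho)-\mathcal J_\varepsilon/k,\qquad \rho(0)=1-\frac{\mathcal J_\varepsilon}{\alpha k(0)}.$$
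Let $R$ solve this initial value problem with $J_m$ in place of $\mathcal J_\varepsilon$. As long as $R$ exists, $\rho\ge R$ if $\mathcal J_\varepsilon\le J_m$, and $\rho\le R$ otherwise.

**Step 1: a critical entrance with $\alpha<\frac12$.** The difference $Z=R-\rho_-$ satisfies
$$\varepsilon Z'=(1-R-\rho_-)Z-\varepsilon(m/k+\rho_-'),\qquad Z(0)=-\frac{\varepsilon m}{\alpha k(0)}.$$
Hence $Z(\varepsilon\tau)/\varepsilon$ converges locally uniformly to a function $\zeta$ with
$$\zeta'(\tau)=\frac{1-\alpha}{\alpha k(0)}\,(\mu(0)-m)\,e^{(1-2\alpha)\tau}.$$
Once $|Z|/\varepsilon$ is large, $|Z|$ grows at exponential rate at least $c/\varepsilon$ while $R\le\frac12$. So, within a distance $o(1)$, $R$ reaches $\frac12$ if $m<\mu(0)$, and becomes negative if $m>\mu(0)$.

**Step 2: $\mathcal J_\varepsilon<J_m$ for small $\varepsilon$.** If $z_*=0$, this follows from Step 1 and $\rho\ge0$. The case $z_*=1$ is symmetric.

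At an interior critical point $z$ we have
$$\tfrac14-q_*/k=(\omega^2+o(1))(x-z)^2,\qquad \omega=\mu(z)/k(z).$$
Put $v=\rho-\frac12$, so that $\varepsilon v'+v^2=\frac14-\mathcal J_\varepsilon/k$. For $\psi\in C_c^1(0,1)$,
$$\int\big(\mathcal J_\varepsilon/k-\tfrac14\big)\psi^2=\int(2\varepsilon v\psi\psi'-v^2\psi^2)\le\varepsilon^2\int\psi'^2.$$
If $z_*$ is interior, take $\psi$ to be $e^{-\omega(x-z_*)^2/(2\varepsilon)}$ times a fixed cutoff. This gives $\mathcal J_\varepsilon\le q_*+\varepsilon\mu(z_*)+o(\varepsilon)<J_m$.

**Step 3: $v\ge0$ upstream of $z_*$.** Assume $z_*>0$. By Step 2,
$$\varepsilon v'\ge\tfrac14-J_m/k-v^2.$$
So the inequality $v\ge0$ propagates to the right wherever $k>4J_m$.

We first show that it holds at some point $x=o(1)$.

- If $0$ is not critical, this follows from Theorem 1(b).
- If $0$ is critical and $\alpha<\frac12$, it follows from Step 1.
- If $0$ is critical and $\alpha\ge\frac12$, then $k(0)=4q_*$ and $k'(0)>0$. So $v(0)\ge-C\varepsilon$, and $\varepsilon v'\ge cx-C\varepsilon-v^2$ near $0$. For fixed $M$ and small $\varepsilon$, the function $-C\varepsilon-2Cx+cx^2/(2\varepsilon)$ is a subsolution on $[0,M\varepsilon]$. For large $M$ it is positive at $M\varepsilon$, and $k>4J_m$ on $[M\varepsilon,x_0]$ for a fixed $x_0>0$.

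It remains to cross each interior critical point $z<z_*$. Choose $\omega'$ with $\max(0,m/k(z))<\omega'<\omega$. For small $\varepsilon$, the function $V(\tau)=\varepsilon^{-1/2}v(z+\sqrt\varepsilon\,\tau)$ satisfies
$$V'\ge\omega^2\tau^2-\omega'-V^2$$
on any fixed bounded interval.

Let $V_0=-\omega'\tau$ on $[-M,M]$, and continue it linearly to zero at $\pm(M+1)$. It is a subsolution once
$$\omega'M+\omega'^2M^2\le\omega^2M^2-\omega',$$
which holds for large $M$. So $V(-M-1)\ge0$ implies $V(M+1)\ge0$. For large $M$ we also have $k>4J_m$ near $z$ outside this window.

Thus, for small $\varepsilon$, we have $\rho_\varepsilon\ge\frac12$ on any compact subset of $(0,z_*)$ that contains no critical point. By symmetry, $\rho_\varepsilon\le\frac12$ on such subsets of $(z_*,1)$. Since $f(\rho_\varepsilon)\to q_*/k$ by Theorem 1(a), the theorem follows. ∎
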